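\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Definable sets in a free group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlampovich and Myasnikov proved that a definable set of tuples in a non-abelian free group, or else its complement, is a sub-multipattern. We deduce this from the bare statement of quantifier elimination, using only reduced words, Stallings graphs and linear algebra modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-abelian free group with a finite basis $A$, and $L_A$ is the language of groups with a constant for each element of $A$. A set is \emph{definable} if it has the form $\{p\in F^m: F\models\phi(p)\}$ for an $L_A$-formula $\phi$. We give a short proof of the main theorem of Kharlampovich and Myasnikov \cite{KM}. The terminology is recalled in Section \ref{MP}.

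\begin{theorem}\label{main}
If $P\subseteq F^m$ is definable, then one of the sets $P$ and $F^m\setminus P$ is a sub-multipattern.
\end{theorem}

In \cite{KM} this theorem is used to answer Malcev's question on definable subgroups of $F$. It also gives a dichotomy for negligible sets of the kind announced by Bestvina and Feighn (see \cite{Pi}). The statement on subgroups was reproved in \cite{PPST} from Sela's description of imaginaries. We know of no second proof of Theorem \ref{main} itself.

The proof in \cite{KM} begins with quantifier elimination (Theorem \ref{QE}) and then needs three further tools:
\begin{enumerate}
\item a sharper, ``conjunctive'' quantifier elimination, extracted from inside the proof in \cite{KMel};
\item the generalized equations and cut equations of \cite{Imp};
\item NTQ groups and the implicit function theorem of \cite{Imp}.
\end{enumerate}
We also quote Theorem \ref{QE}, but use only its statement, and we need none of (1)--(3). Apart from basic facts on subgroups of free groups, everything else is proved here.

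The idea is as follows. A word that is not a product of few pieces has many disjoint subwords that occur in it only once. Inserting a new letter into such a subword makes the word a basis element. We make the same insertion in the witnesses of an $\exists\forall$-formula, and show that for most choices of the subword the formula stays true. For its universal part this rests on a uniform bound for algebraic extensions (Theorem \ref{hull}).

Introducing a new letter at a distinguished subword goes back to Merzlyakov \cite{Me}. See also \cite{Sa}, \cite{KS}, and \cite{KMP} for word equations. Lemma \ref{positive} is a graph version of Jaikin-Zapirain's theorem that strictly compressed subgroups are $L^2$-closed \cite{JZ}. The device of working modulo $2$ and splitting in two is his; we replace his division rings by a dimension count for sheaves on graphs in the sense of Friedman \cite{Fr}. We have not found Theorem \ref{hull} in the literature. It was suggested by the bounds on the number of rigid solutions in \cite{Sela3,KMel} and by the rank estimates of \cite{LW}.

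Section \ref{MP} describes the multipatterns we need, Section \ref{AE} treats algebraic extensions, and Section \ref{UF} treats universal formulas. Theorem \ref{main} is proved in Section \ref{MT}. We do not consider the companion result of \cite{KM} on hyperbolic groups.

\section{$\exists\forall$-formulas and multipatterns}\label{MP}

An \emph{$\exists\forall$-formula} has the form $\exists x\,\forall y\,\theta$, where $x,y$ are tuples of variables and $\theta$ is any quantifier-free formula.

\begin{theorem}[\cite{Sela6,KMel}]\label{QE}
Each definable subset of $F^m$ is defined by a Boolean combination of $\exists\forall$-formulas of $L_A$.
\end{theorem}

Elements of a free group are identified with reduced words. A \emph{letter} is a basis element or its inverse, and $\circeq$ denotes equality without cancellation. An \emph{occurrence} of a word $u$ in a tuple is an interval, in one of its entries, that spells $u$ or $u^{-1}$. A \emph{piece} of the tuple is a non-empty word with at least two occurrences. No non-empty reduced word is its own inverse, so non-empty subwords of pieces are pieces. For $J\subseteq\{1,\dots,m\}$ we write $p_J=(p_j)_{j\in J}$.

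\begin{definition}[\cite{KM}]\label{param}
A proper subset of $F^m$ \emph{admits parametrization} if, for some non-empty $J$, it consists of all $p$ for which a fixed finite system with coefficients
\[
p_j\circeq w_{kj}(y_1,\dots,y_r)\qquad(j\in J,\ 1\le k\le k_j)
\]
has a solution in non-empty words. Every variable must be written at least twice in the system, and the variables of the words $w_{1j}$ must be pieces of $p_J$. The empty set and singletons are also admitted. A \emph{multipattern} is a finite union of such sets, and its subsets are \emph{sub-multipatterns}.
\end{definition}

For $N\ge2$, let $\Pi_N$ be the set of $p\in F^m$ with the following property: for some non-empty $J$, each $p_j$ with $j\in J$ is a product without cancellation of at most $N$ factors, each a letter or a piece of $p_J$. These sets increase with $N$.

\begin{lemma}\label{Pi}
$\Pi_N$ is a multipattern.
\end{lemma}

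\begin{proof}
First, $\Pi_N\neq F^m$. Take distinct $a,b\in A$ and $p_j=\prod_{k=1}^N ab^{jN+k}a$. Each block $ab^{jN+k}a$ occurs only once in $p$, and a factorization of $p_j$ into at most $N$ factors leaves some block uncut. So $p\notin\Pi_N$.

Now let $p\in\Pi_N$, and fix $J$ and the factorizations. If some $p_j$ has length at most $1$, use the single equation prescribing its value. Otherwise we may assume that each factorization has at least two factors. For each factor that is not a letter, choose a variable $y$ and a second occurrence in $p_J$. The factorizations give the equations $p_j\circeq w_{1j}$.

The endpoints of the factors and of the second occurrences cut the words $p_j$, $j\in J$, into segments. Give each segment its own variable, and add the equation expressing $p_j$ as the product of its segments. For each factor and each second occurrence in $p_j$, add a copy of this equation in which the corresponding run of segments is replaced by the appropriate letter or $y^{\pm1}$.

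Every variable is now written at least twice. In any solution in non-empty words, each $y$ occurs at two different runs of segments, so it is a piece. The system therefore defines a subset of $\Pi_N$ that contains $p$ and admits parametrization. Its size is bounded in terms of $m$ and $N$, so only finitely many systems arise.
\end{proof}

\begin{lemma}\label{blocks}
Let $p\notin\Pi_{4n}$. After a permutation of the coordinates, each $p_j$ can be written as $p_j\circeq u_1\cdots u_{2n}$, where the $u_k$ are non-empty and are not pieces of $(p_1,\dots,p_j)$.
\end{lemma}

\begin{proof}
Choosing $p_m,p_{m-1},\dots$ in turn, we arrange that no $p_j$ is a product without cancellation of at most $4n$ letters and pieces of $(p_1,\dots,p_j)$. Repeatedly cut from $p_j$ the shortest non-empty prefix that is neither a letter nor such a piece. Each block cut off is a letter or a piece, followed by a letter. The final remainder is empty, a letter or a piece. If there are $k$ blocks, then $2k+1>4n$, so $k\ge2n$. Merge everything after the $2n$-th block into that block.
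\end{proof}

\section{Algebraic extensions}\label{AE}

In this section all subgroups are finitely generated subgroups of a free group with a fixed basis, possibly infinite. An extension $Z\le H$ is \emph{algebraic} if no proper free factor of $H$ contains $Z$.

\begin{theorem}\label{hull}
For every $d$ there is a number $R(d)$, depending only on $d$, with the following property. If $\rk Z\le d$, then all algebraic extensions of $Z$ of rank at most $d$ lie in a single subgroup of rank at most $R(d)$.
\end{theorem}

We recall some standard facts \cite{St,KaM}. Graphs are finite, connected and based, and their edges are oriented and labelled by basis elements. Morphisms preserve this structure. We put $\rk\Gamma=1-|V\Gamma|+|E\Gamma|$. The Stallings graph of $H$ is denoted by $\Gamma(H)$. An inclusion $H\le K$ induces a unique morphism $\Gamma(H)\to\Gamma(K)$, which is locally injective. A connected subgraph of $\Gamma(H)$ containing the base vertex represents a free factor of $H$. If $D$ is a free factor of $K$ and $H\le K$, then $D\cap H$ is a free factor of $H$. It follows that:
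\begin{itemize}
\item if $K\le B$ is algebraic, then $\Gamma(K)\to\Gamma(B)$ is onto;
\item if $Z\le K$ and $H_1,\dots,H_k$ are algebraic over $Z$, then $\langle K,H_1,\dots,H_k\rangle$ is algebraic over $K$.
\end{itemize}
The base vertex and the vertices of degree at least $3$ cut $\Gamma(K)$ into \emph{arcs}. A count of degrees shows that there are at most $3\rk K$ arcs.

A \emph{quotient} of $\Gamma$ is a graph $\Delta$, not necessarily folded, with a surjective morphism $\Gamma\to\Delta$. Call $K$ \emph{closed} if every proper quotient of $\Gamma(K)$ has rank greater than $\rk K$. Given $H$, choose a quotient of $\Gamma(H)$ of least rank, and among these one with fewest cells (vertices and edges). Folding does not raise the rank, so this quotient is folded. It is $\Gamma(K)$ for a closed $K\ge H$ with $\rk K\le\rk H$. We call $K$ a \emph{closure} of $H$.

Let $\Delta$ be a quotient of $\Gamma=\Gamma(K)$, and let $\Gamma_c$ be the fibre over a cell $c$ of $\Delta$. We regard subsets of $\Gamma_c$ as vectors over $\mathbb Z/2$. Since $\Gamma$ is folded, the endpoint maps $\iota,\tau$ are injective on each edge fibre.

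\begin{definition}
An \emph{even sheaf} $M$ over $\Delta$ assigns to each cell $c$ a vector space $M_c$ of subsets of $\Gamma_c$ of even size, such that $\iota(M_e)\subseteq M_{\iota e}$ and $\tau(M_e)\subseteq M_{\tau e}$ for each edge $e$. We put
\[
\chi(M)=\sum_{v\in V\Delta}\dim M_v-\sum_{e\in E\Delta}\dim M_e .
\]
\end{definition}

\begin{lemma}\label{positive}
If $K$ is closed, then $\chi(M)>0$ for every non-zero even sheaf $M$ over a quotient $\Delta$ of $\Gamma=\Gamma(K)$.
\end{lemma}

\begin{proof}
Take a counterexample with $|V\Delta|$ maximal. Since $M\ne0$, the quotient is proper, so $\rk\Delta>\rk\Gamma$.

The functions $f:V\Gamma\to\mathbb Z/2$ orthogonal to all the $M_v$ form a space of dimension $|V\Gamma|-\sum_v\dim M_v$. For such an $f$ and an edge $e$ of $\Delta$, the function $f\iota+f\tau$ on $\Gamma_e$ lies in $M_e^\perp$, and so do the constants. Requiring it to be constant therefore imposes at most $|\Gamma_e|-\dim M_e-1$ linear conditions. Imposing this for all $e$ leaves a space of dimension at least
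\[
|V\Gamma|-|E\Gamma|+|E\Delta|-\chi(M)=|V\Delta|+\rk\Delta-\rk\Gamma-\chi(M)>|V\Delta| .
\]
So this space contains an $f$ that is non-constant on some vertex fibre.

Split each vertex fibre into two parts according to the value of $f$. Split each edge fibre according to $f\iota$, or equivalently $f\tau$. The non-empty parts are the fibres of a quotient $\Delta'$ with more vertices than $\Delta$. For a part $U\subseteq\Gamma_c$ put
\[
M'_U=\{X\cap U: X\in M_c\},\qquad M''_U=\{X\in M_c: X\subseteq U\}.
\]
These sets have even size because $f$ is orthogonal to the $M_v$. Thus $M'$ and $M''$ are even sheaves over $\Delta'$, and $M'\neq0$. By maximality, $\chi(M')>0$ and $\chi(M'')\ge0$. If $U_0,U_1$ are the two parts of $\Gamma_c$, then
\[
\dim M_c=\dim M'_{U_0}+\dim M''_{U_1}=\dim M'_{U_1}+\dim M''_{U_0}.
\]
Hence $2\chi(M)=\chi(M')+\chi(M'')>0$, a contradiction.
\end{proof}

From now on sheaves are taken over the quotient of $\Gamma$ with one vertex and one edge for each label that occurs. For any quotient $\Delta$, the pairs of cells identified in $\Delta$ span such an even sheaf $M(\Delta)$, and
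\begin{equation}\label{chi}
\chi(M(\Delta))=(|V\Gamma|-|V\Delta|)-(|E\Gamma|-|E\Delta|)=\rk\Delta-\rk\Gamma .
\end{equation}
Sums and intersections of sheaves are formed cell by cell. Sheaves are \emph{independent} if their sum is direct at every cell.

\begin{lemma}\label{indep}
If $B_1,\dots,B_k$ are proper algebraic extensions of $K$ and the sheaves $M(\Gamma(B_i))$ are independent, then $k\le 2^{3\rk K+1}$.
\end{lemma}

\begin{proof}
Let $B$ be a proper algebraic extension of $K$. We claim that there is a non-empty union $U$ of arcs of $\Gamma(K)$ in which every edge has the same image in $\Gamma(B)$ as another edge of $U$.

Suppose not. Removing one arc at a time, we can list the images of the arcs as paths $\alpha_1,\dots,\alpha_q$ so that $\alpha_j$ crosses exactly once some edge $e_j$ that is not crossed by $\alpha_1,\dots,\alpha_{j-1}$. Let $\Phi$ be the free group on the edges of $\Gamma(B)$, and view $B$ as the subgroup of loops at the base vertex. Replacing each $e_j$ by $\alpha_j$ is a triangular change of basis of $\Phi$. So the free group on the arcs embeds as a free factor of $\Phi$. The fundamental group of a graph is a free factor of the free group on its edges, so $K$ is a free factor of $\Phi$. Then $K$ is a free factor of $B$, a contradiction.

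If $U$ has $u$ edges, the pairs of identified edges of $U$ span a space of dimension at least $u/2$. By independence, no three of the $B_i$ can have the same $U$. There are at most $2^{3\rk K}$ choices for $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Let $\mathcal H$ be the set of algebraic extensions of $Z$ of rank at most $d$. For a closed $K\ge Z$ and $H\in\mathcal H$ put
\[
\delta(K,H)=\rk\langle K,H\rangle-\rk K\le d .
\]
The graph $\Delta_H=\Gamma(\langle K,H\rangle)$ is a quotient of $\Gamma(K)$, so $\delta(K,H)>0$ unless $H\le K$. We construct a closed $K'\ge K$ such that
\begin{equation}\label{step}
\rk K'\le\rk K+2^{3\rk K+1}d,\qquad \delta(K',H)<\delta(K,H)\ \text{ whenever } H\not\le K .
\end{equation}
Starting from a closure of $Z$ and doing this $d$ times proves the theorem.

Choose a maximal family $H_1,\dots,H_k\in\mathcal H$, none contained in $K$, for which the sheaves $M(\Delta_{H_i})$ are independent. Let $K'$ be a closure of $\langle K,H_1,\dots,H_k\rangle$. Lemma \ref{indep} gives the bound on $\rk K'$. The graph $\Gamma(K')$ is a quotient of $\Gamma(K)$, and $M'=M(\Gamma(K'))$ contains every $M(\Delta_{H_i})$.

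Let $H\in\mathcal H$ with $H\not\le K$, and put $M=M(\Delta_H)$. Maximality gives $M\cap M'\ne0$, so $\chi(M\cap M')>0$ by Lemma \ref{positive}. Also $M+M'=M(\Theta)$, where $\Theta$ is the quotient of $\Gamma(K)$ obtained by making the identifications of both $\Delta_H$ and $\Gamma(K')$. These two graphs map to $\Theta$, and $\Theta$ maps to $\Gamma(\langle K',H\rangle)$. So the labels of the based loops of $\Theta$ form the group $\langle K',H\rangle$. By (\ref{chi}),
\begin{align*}
\delta(K',H)&\le\rk\Theta-\rk K'=\chi(M+M')-\chi(M')\\
&=\chi(M)-\chi(M\cap M')<\chi(M)=\delta(K,H).
\end{align*}
This proves (\ref{step}).
\end{proof}

\section{Markers and $\forall$-formulas}\label{UF}

Let $G$ be a non-abelian free group with a finite basis. Fix a word $p\circeq u_1\cdots u_{2n}$ in $G$, where the $u_k$ are non-empty and are not pieces of $p$. The words $v_i=u_{2i-1}u_{2i}$ are called \emph{markers}. An occurrence of $v_i$ consists of two \emph{halves}, corresponding to $u_{2i-1}$ and $u_{2i}$, which meet at its \emph{centre}.

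Let $s_1,\dots,s_n$ be new letters, and let $C$ be free on infinitely many further letters. Put $G_i=G*\langle s_i\rangle$ and $\widehat G=G*\langle s_1,\dots,s_n\rangle*C$. For $S\subseteq\{1,\dots,n\}$ and $w\in\widehat G$, form $\sigma_S(w)$ by inserting $s_i^{\pm1}$ at the centre of every interval of $w$ that spells $v_i^{\pm1}$, for all $i\in S$. We write $\sigma_i$ for $\sigma_{\{i\}}$, and apply these maps to tuples entry by entry. The word $\sigma_i(p)$ contains $s_i$ exactly once, so
\begin{equation}\label{basis}
G_i=G*\langle\sigma_i(p)\rangle .
\end{equation}

\begin{theorem}\label{univ}
For every universal formula $\psi$ without constants there is a number $n_0$, depending only on $\psi$, with the following property. If $z$ is a tuple in $G$ and $G\models\psi(z)$, then $G_i\models\psi(\sigma_i z)$ for all but at most $n_0$ indices $i$.
\end{theorem}

We begin with two lemmas. Occurrences are regarded as closed intervals.

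\begin{lemma}\label{insert}
\textup{(1)} In a reduced word, the centre of an occurrence of a marker lies in no other occurrence of a marker. Hence $\sigma_S(w)$ is well defined and reduced as written, and $\sigma_S=\sigma_{S\setminus\{i\}}\sigma_i$ for $i\in S$.

\textup{(2)} Let $W$ be a group word of length $\ell$ and $g$ a tuple in $\widehat G$. There is a set $B$ of at most $6\ell$ indices such that $W(\sigma_S g)=\sigma_S(W(g))$ whenever $S\cap B=\emptyset$.
\end{lemma}

\begin{proof}
(1) Let $O,O'$ be occurrences of $v_i,v_j$, and suppose that $O'$ contains a half of $O$. The corresponding word $u_k$ occurs only once in $p$. So $i=j$, and this half has the same position and direction in $O'$ as in $O$. Thus $O=O'$. Now if $O'$ contains the centre of $O$, then either $O'$ contains a half of $O$, or $O$ contains $O'$. In both cases $O=O'$.

(2) Of three intervals with a common point, one lies in the union of the other two. So by (1) each point lies in at most two occurrences of markers. Hence, if $w\circeq w'w''$, then $\sigma_S(w)=\sigma_S(w')\sigma_S(w'')$ as soon as $S$ avoids at most two indices. For arbitrary $x,y\in\widehat G$ write $x\circeq x'w$, $y\circeq w^{-1}y'$ and $xy\circeq x'y'$. Since $\sigma_S$ commutes with inversion, $\sigma_S(xy)=\sigma_S(x)\sigma_S(y)$ as soon as $S$ avoids at most six indices. Induct on $\ell$.
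\end{proof}

The next fact is classical; we include its proof because it is now immediate.

\begin{lemma}\label{ec}
A finite system of equations and inequations over $G$ that is solvable in $G*C$ is solvable in $G$.
\end{lemma}

\begin{proof}
We remove the letters of $C$ one at a time. It suffices to find a retraction $G*\langle t\rangle\to G$ that kills none of finitely many given non-trivial words $W(t)$. Use the markers of $p=\prod_{k=1}^{2n}ab^ka$, where $a,b$ are distinct basis elements. If $n$ is large, Lemma \ref{insert} and (\ref{basis}) give an $i$ with $\sigma_i(W(p))=W(\sigma_ip)\ne1$ for all these $W$. So $t\mapsto p$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
The formula $\psi(z)$ says that none of finitely many systems of equations and inequations is solvable. It suffices to treat one system $\Sigma(z,y)$, with no solution $y$ in $G$. Let $\ell$ be the total length of its words and $d$ the total number of entries of $z$ and $y$. Let $I$ be the set of $i$ for which $\Sigma(\sigma_iz,y)$ is solvable in $G_i$. We assume that $|I|>6(12\ell+1)R(d)$ and solve $\Sigma(z,y)$ in $G*C$, contradicting Lemma \ref{ec}.

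\emph{Step 1: many solutions with the same parameters.}
For a tuple $y$ in $\widehat G$, let $\nu(y)$ be the rank of the image of $\langle y\rangle$ under the projection $\widehat G\to C$. For each $i\in I$ choose a solution $y_i$ of $\Sigma(\sigma_iz,y)$ in $G_i*C$ with $\nu(y_i)$ maximal. Applied to the words of $\Sigma$ and the tuple $(\sigma_iz,y_i)$, Lemma \ref{insert} gives a set $B_i$ of at most $6\ell$ indices.

Join each $i\in I$ to the other elements of $B_i\cap I$. Any $k$ vertices of the resulting graph span at most $6\ell k$ edges, so every non-empty subgraph has a vertex of degree at most $12\ell$. A greedy choice gives a set $S\subseteq I$ of more than $6R(d)$ pairwise non-adjacent vertices. Put $\tilde z=\sigma_Sz$, and $\tilde y_i=\sigma_{S\setminus\{i\}}y_i$ for $i\in S$. For every word $W$ of $\Sigma$ we have
\begin{equation}\label{lift}
W(\tilde z,\tilde y_i)=\sigma_{S\setminus\{i\}}\bigl(W(\sigma_iz,y_i)\bigr).
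\end{equation}
In particular, every $\tilde y_i$ solves $\Sigma(\tilde z,y)$.

\emph{Step 2: algebraic extensions.}
Let $Y_i=\langle\tilde z,\tilde y_i\rangle$. The loops reading the entries of $\tilde z$ cover a subgraph of $\Gamma(Y_i)$. This subgraph is $\Gamma(H_i)$ for a free factor $H_i$ of $Y_i$, say $Y_i=H_i*D$. Thus $\rk H_i\le d$. No letter of $C$ appears in $\Gamma(H_i)$, so $\nu(y_i)\le\rk D$.

We claim that $H_i$ is algebraic over $\langle\tilde z\rangle$. Otherwise $H_i=H'*D'$ with $\langle\tilde z\rangle\le H'$ and $D'\neq1$. Let $\pi:Y_i\to G_i*C$ erase the letters $s_j$ with $j\ne i$. Define $h:Y_i\to G_i*C$ to agree with $\pi$ on $H'$ and to send a basis of $D'*D$ to distinct basis elements of $C$. Then $h(\tilde z)=\sigma_iz$, so $h(\tilde y_i)$ satisfies the equations of $\Sigma(\sigma_iz,y)$. Since $\pi(H')\le G_i$, the map $\pi$ factors through $h$. As $\pi(\tilde y_i)=y_i$, the tuple $h(\tilde y_i)$ also satisfies the inequations. But $\nu(h(\tilde y_i))=\rk(D'*D)>\nu(y_i)$, contrary to the choice of $y_i$.

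By Theorem \ref{hull}, all the $H_i$ lie in a subgroup $K$ of rank at most $R(d)$. At most $6R(d)$ edges of $\Gamma(K)$ meet a vertex of degree at least $3$. Fix $i\in S$ such that $s_i$ labels none of them. Since $\Gamma(H_i)\to\Gamma(K)$ is locally injective,
\begin{equation}\label{deg}
\text{the endpoints of each $s_i$-edge of $\Gamma(H_i)$ have degree $\le2$ in $\Gamma(H_i)$.}
\end{equation}

\emph{Step 3: erasing the inserted letters.}
Give $\Gamma(Y_i)$ new labels. The edges outside $\Gamma(H_i)$ receive distinct basis elements of $C$. The edges of $\Gamma(H_i)$ labelled by some $s_j$ receive the label $1$, and are called \emph{blank}. The other edges keep their labels. This defines a homomorphism $\eta:Y_i\to G*C$ with $\eta(\tilde z)=z$. So $\eta(\tilde y_i)$ satisfies the equations of $\Sigma(z,y)$.

Let $W\ne1$ be an inequation of $\Sigma$, and let $\gamma$ be the non-empty reduced loop reading $W(\tilde z,\tilde y_i)$. The new labels of consecutive non-blank edges of $\gamma$ do not cancel. Consider a passage of $\gamma$ through a blank edge $f$, with old label $s_j^{\pm1}$.

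Suppose that $j\ne i$. By (\ref{lift}) this letter was inserted at the centre of a marker. So $f$ has two neighbours in $\gamma$, whose old labels are letters of $G$ that are not mutually inverse. These neighbours are not blank, and their new labels do not cancel.

Suppose that $j=i$. A loop reading an entry of $\tilde z$ crosses $f$. So $\Gamma(H_i)$ contains a path $efe'$ in which $e,e'$ carry letters of $G$ that are not mutually inverse. By (\ref{deg}), $f$ is not a loop, so it has at least one neighbour in $\gamma$. Again by (\ref{deg}), an edge preceding $f$ in $\gamma$ is $e$ or lies outside $\Gamma(H_i)$, and an edge following $f$ is $e'$ or lies outside $\Gamma(H_i)$. So the neighbours are not blank. If there are two, their new labels could cancel only if they were the same outside edge traversed in opposite directions. This would make $f$ a loop.

The new label of $\gamma$ is therefore a non-empty reduced word. Hence $\eta(\tilde y_i)$ solves $\Sigma(z,y)$ in $G*C$, which is the required contradiction.
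\end{proof}

\section{Main Theorem}\label{MT}

We prove a statement that also says which alternative of Theorem \ref{main} holds. Let $t=(t_1,\dots,t_m)$ be new letters and $F[t]=F*\langle t_1,\dots,t_m\rangle$.

\begin{theorem}\label{generic}
Let $\phi$ be a Boolean combination of $\exists\forall$-formulas of $L_A$ in $m$ free variables. There is an $N$ such that, for all $p\in F^m\setminus\Pi_N$,
\[
F\models\phi(p)\iff F[t]\models\phi(t).
\]
\end{theorem}

\begin{proof}
The conclusion is preserved by Boolean operations. So let $\phi(p)$ be $\exists x\,\psi(A,p,x)$, where $\psi$ is universal and has no constants.

\emph{From left to right.} Take $n_0$ from Theorem \ref{univ}, and put $n=n_0+1$. Let $p\notin\Pi_{4n}$ satisfy $\phi$, and order the coordinates as in Lemma \ref{blocks}. We show by downward induction on $j$ that
\[
F*\langle t_{j+1},\dots,t_m\rangle\models\phi(p_1,\dots,p_j,t_{j+1},\dots,t_m).
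\]
The case $j=m$ is the hypothesis, and $j=0$ is the goal. Assume the statement for some $j\ge1$. Call the group $G$, and choose a witness $x$ in $G$. Lemma \ref{blocks} gives $n$ markers in $p_j$. They occur neither in $p_1,\dots,p_{j-1}$ nor in single letters. So each $\sigma_i$ fixes $A$ and all coordinates other than $p_j$. Since $n>n_0$, Theorem \ref{univ} gives an $i$ with
\[
G_i\models\psi(A,p_1,\dots,p_{j-1},\sigma_ip_j,t_{j+1},\dots,t_m,\sigma_ix).
\]
By (\ref{basis}) there is an isomorphism $G_i\to G*\langle t_j\rangle$ that fixes $G$ and sends $\sigma_ip_j$ to $t_j$. This gives the statement for $j-1$.

\emph{From right to left.} Suppose that $F[t]\models\phi(t)$, and fix a witness $x(A,t)$, a tuple of words. The formula $\neg\psi(A,p,x(A,p))$ is existential, hence $\exists\forall$, and it is false at $t$ in $F[t]$. By the direction just proved, it is false in $F$ at every $p$ outside some $\Pi_{N'}$. For these $p$ the tuple $x(A,p)$ witnesses $\phi(p)$. Take $N=\max(4n,N')$.
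\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{QE}, the set $P$ is defined by a formula $\phi$ as in Theorem \ref{generic}. If $\phi(t)$ is false in $F[t]$, then $P\subseteq\Pi_N$. Otherwise $F^m\setminus P\subseteq\Pi_N$. By Lemma \ref{Pi}, $\Pi_N$ is a multipattern.
\end{proof}

\section{Negligible sets}

As in \cite{KM}, call $P\subseteq F$ \emph{negligible} if, for some $\epsilon>0$, only finitely many $p\in P$ have no piece of length at least $\epsilon|p|$.

\begin{corollary}
If $P\subseteq F$ is definable, then $P$ or $F\setminus P$ is negligible.
\end{corollary}

\begin{proof}
One of the two sets lies in some $\Pi_N$. If $p\in\Pi_N$ and $|p|>N$, then the longest factor of $p$ has length at least $|p|/N>1$, so it is a piece.
\end{proof}

The answer to Malcev's question, that no proper non-cyclic subgroup of $F$ is definable, follows from this corollary as in \cite[Section 5]{KM}.

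\end{document}
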